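\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[The law of the iterated logarithm for states]
{The law of the iterated logarithm for states on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{law of the iterated logarithm; noncommutative martingales;
Kubo--Mori norm; relative entropy; quantum spin chains}
\subjclass[2020]{Primary: 46L53; Secondary: 46L52, 60F15, 82B10}

\begin{abstract}
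We determine the exact constant in the almost uniform law of the iterated
logarithm for non-tracial product states and for Gibbs states of quantum spin
chains. It is given by the Kubo--Mori norm, and can be much smaller than the
standard deviation. We also answer a question of Zeng: for stationary ergodic
square integrable noncommutative martingales, the Hartman--Wintner bound holds
bilaterally almost uniformly, and may fail almost uniformly.
\end{abstract}

\maketitle

\section{Introduction}

The law of the iterated logarithm gives the exact almost sure size of the
fluctuations of a random walk. Throughout the paper we write
\[ \ell(t)=\log\log\max(t,16),\qquad \rho_t=\sqrt{2t\,\ell(t)}. \]
Hartman and Wintner \cite{HW} proved in 1941 that the partial sums $S_n$ of
independent copies of a centered, square integrable random variable $x$ satisfy
\begin{equation}\label{HW}
\limsup_n\frac{|S_n|}{\rho_n}=(\mathbb E x^2)^{1/2}\qquad\text{almost surely.}
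\end{equation}
Stout extended \eqref{HW} to stationary ergodic martingale differences
\cite{St2}. He also proved a martingale version of Kolmogorov's law, in which
stationarity is replaced by a growth condition on the differences \cite{St1}.

Now let $\M$ be a von Neumann algebra with a faithful normal state $\phi$. Almost
sure statements are then expressed in the manner of Egorov's theorem (see
\cite{Ja}). For a sequence $(z_n)$ of operators affiliated with $\M$, put
\[ \Lambda(z_n)=\sup_{\eps>0}\ \inf_{\phi(1-f)<\eps}\ \limsup_n\|z_nf\|, \]
where $f$ runs over the projections of $\M$. This is the \emph{almost uniform}
upper limit. The \emph{bilateral} upper limit $\Lambda_b(z_n)$ is defined in the
same way with $\|fz_nf\|$.

The first noncommutative law of the iterated logarithm is due to Konwerska
\cite{Kon}, who obtained a bilateral bound for independent sequences. Zeng
\cite{Ze} proved an almost uniform bound for martingales under Kolmogorov's
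growth condition. Panja, Ricard and Saha \cite{PRS} obtained the classical
constant in both results, almost uniformly, and weighted versions are given in
\cite{PS}. These works concern tracial states and give upper bounds. As Zeng
points out, free sequences rule out a lower bound for general martingales. To our
knowledge the law has remained unknown for non-tracial states, even for a product
state on a chain of $2\times2$ matrices. In the tracial case, Zeng
\cite[Section 4]{Ze} asked for a noncommutative form of Stout's theorem for
stationary ergodic martingales, with no growth condition. We settle the first
problem for product states and one-dimensional Gibbs states, and we answer Zeng's
question.

For a faithful normal state $\psi$, identified with its density, and a bounded
self-adjoint $x$, the square of the \emph{Kubo--Mori norm} is
\[ \kappa_\psi(x)=\int_0^1\tr(\psi^sx\,\psi^{1-s}x)\,ds . \]
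One has $\kappa_\psi(x)\le\psi(x^2)$, with equality exactly when $x$ is fixed by
the modular group of $\psi$. By this inequality, spectral truncation extends
$\kappa_\psi$ to affiliated self-adjoint operators with $\psi(x^2)<\infty$. Our
first result is the following.

\begin{theorem}\label{product}
Let $\psi$ be a faithful normal state on a von Neumann algebra $\N$, and let
$(\M,\phi)=\overline\bigotimes_{k\in\mathbb Z}(\N,\psi)$. Let $x$ be a
self-adjoint operator affiliated with $\N$, with $\psi(x^2)<\infty$ and
$\psi(x)=0$. If $S_n$ is the sum of the copies of $x$ in the positions
$1,\dots,n$, then
\[ \Lambda(S_n/\rho_n)=\kappa_\psi(x)^{1/2}. \]
\end{theorem}

For example, let $\N=M_2$, let $\psi$ have density proportional to
$\operatorname{diag}(e^\beta,e^{-\beta})$ with $\beta>0$, and let
$x=e_{12}+e_{21}$. Then $(S_n)$ is a simple random walk. If $f$ is restricted to
the abelian algebra generated by the walk, the constant is $1$ by \eqref{HW}. In
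the Powers factor $\M$ it is $(\tanh\beta/\beta)^{1/2}$. For a trace the upper
limit does not depend on the ambient algebra \cite[Section 2]{PRS}, so this effect
has no tracial counterpart.

Next consider the spin chain $\bigotimes_{\mathbb Z}M_N$ with its shift $\alpha$,
and a self-adjoint local element $\Phi$. Let $\phi$ be the unique KMS state, at
inverse temperature $1$, of the Hamiltonian $\sum_k\alpha^k(\Phi)$, and let $\M$
be the von Neumann algebra of its GNS representation. Since $\Phi$ is arbitrary,
all positive temperatures are covered.

\begin{theorem}\label{gibbs}
Let $x$ be a self-adjoint local element with $\phi(x)=0$. Put
$S_n=\sum_{k=1}^n\alpha^k(x)$, $\Phi_n=\sum_{k=1}^n\alpha^k(\Phi)$ and
\begin{equation}\label{pressure}
P(\theta)=\lim_n\frac1n\log\frac{\Tr e^{-\Phi_n+\theta S_n}}{\Tr e^{-\Phi_n}} .
\end{equation}
Then $\Lambda(S_n/\rho_n)=\chi^{1/2}$, where $\chi=P''(0)$ is the static
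susceptibility of $x$.
\end{theorem}

The answer to Zeng's question depends on which upper limit is used.

\begin{theorem}\label{ergodic}
Let $\tau$ be a faithful normal tracial state on $\M$, and let
$(\M_k)_{k\in\mathbb Z}$ be a filtration with trace preserving conditional
expectations $\E_k$. Let $\alpha$ be an ergodic trace preserving automorphism with
$\alpha(\M_k)=\M_{k+1}$. Let $d=d^*\in L_2(\M_0)$ satisfy $\E_{-1}(d)=0$, and put
$S_n=\sum_{k=1}^n\alpha^k(d)$.
\begin{enumerate}
\item[(i)] We have $\Lambda_b(S_n/\rho_n)\le\|d\|_2$.
\item[(ii)] There is such a martingale, with $d\in L_p$ for all $p<\infty$, for
which $\limsup_n\|S_nf\|/\rho_n=\infty$ for every nonzero projection $f$.
\end{enumerate}
\end{theorem}

The constant in (i) is optimal by \eqref{HW}. The proof of (i) rests on a maximal
inequality of Freedman type which holds for arbitrary states
(Theorem \ref{freedman}). That inequality also gives the bilateral Kolmogorov
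bound for non-tracial martingales (Corollary \ref{kolmogorov}).

Section 2 recalls the facts on $L_p$-spaces and relative entropy that we use, and
shows how to construct projections from moment bounds. Section 3 contains the
entropy estimates. They give moment bounds with the sharp constant, and they
approximate perturbed states by functionals dominated by a multiple of $\phi$,
which is what the lower bounds require. The three theorems are proved in
Section 4.

\section{Preliminaries}

We work with Haagerup's spaces $L_p(\M)$ and identify normal functionals with
their densities in $L_1(\M)$. The density of $\phi$ is $D$, and
$\sigma_t(x)=D^{it}xD^{-it}$ is its modular group. The letters $c,C$ denote
positive constants which may depend on the system and on $x$.

By Kosaki's interpolation theorem \cite{Ko}, for a faithful normal state $\psi$,
$x\in\M$ and $0\le u\le1$,
\begin{equation}\label{kosaki}
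t\mapsto\|\psi^{ut}x\,\psi^{(1-u)t}\|_{1/t}\quad\text{is log-convex on }[0,1].
\end{equation}
Interpolating the map $y\mapsto yD^{1/p}$ between $p=2$ and $p=\infty$, on the
abelian algebra generated by $x=x^*$, gives
\begin{equation}\label{alt}
\|xD^{1/p}\|_p\le\phi(|x|^p)^{1/p},\qquad 2\le p<\infty .
\end{equation}

Let $H(\omega\|\psi)$ be Araki's relative entropy of positive normal functionals.
For matrices it equals $\Tr\omega(\log\omega-\log\psi)$. For items (i)--(iii)
below see \cite[Chapter 5]{OP}. Item (iv) says that $H$ is dominated by the
sandwiched R\'enyi divergence of order $p'$ \cite{Je}.

\begin{fact}\label{entropy}
\begin{enumerate}
\item[(i)] $H(\omega\|\psi)$ decreases when $\psi$ increases, and
$H(\omega\|\psi)\ge\omega(1)\log(\omega(1)/\psi(1))$.
\item[(ii)] If $\E$ is a $\phi$-preserving normal conditional expectation onto
$\N$, then
$H(\omega\|\phi)=H(\omega|_\N\,\|\,\phi|_\N)+H(\omega\|\omega\circ\E)$.
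\item[(iii)] If $\omega=\omega_1+\omega_2$, then
$\sum_iH(\omega_i\|\phi)=H(\omega\|\phi)+\sum_iH(\omega_i\|\omega)$.
\item[(iv)] Let $1<p<\infty$ and $1/p+1/p'=1$. If $\omega=D^{1/2p}yD^{1/2p}$ is a
state, with $0\le y\in L_{p'}(\M)$, then $H(\omega\|\phi)\le p\log\|y\|_{p'}$.
\end{enumerate}
\end{fact}

Suppose that $\omega=\omega_1+\omega_2\le\phi$. By (i), all terms in (iii) are
finite, $H(\omega_2\|\phi)\le H(\omega_2\|\omega)$, and
$H(\omega_1\|\omega)\ge-\omega_2(1)$. Hence
\begin{equation}\label{increment}
H(\omega_1+\omega_2\|\phi)\le H(\omega_1\|\phi)+\omega_2(1).
\end{equation}

We also use Araki's perturbation theory \cite{Ar2}, \cite[Chapter 12]{OP}. For a
faithful normal state $\psi$ and $h=h^*\in\M$, the perturbed functional $\psi^h$
corresponds to $\exp(\log\psi+h)$. We write $[\psi^h]$ for the normalized state
and $\mathsf c(\psi,h)=\log\psi^h(1)$. Then
\begin{align}
\mathsf c(\psi,h)&=\sup\{\omega(h)-H(\omega\|\psi):\omega\text{ a normal state}\},
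\label{variational}\\
\psi^h(1)&=1+\sum_{n\ge1}\frac1{n!}\,
\mathbb E\tr(\psi^{t_1}h\,\psi^{t_2}h\cdots\psi^{t_n}h).\label{dyson}
\end{align}
Here $(t_1,\dots,t_n)$ is uniformly distributed on the simplex $t_i\ge0$,
$\sum t_i=1$. Formula \eqref{dyson} is the Dyson series, averaged over cyclic
permutations. Perturbations compose: $(\psi^h)^k=\psi^{h+k}$. The function
$\theta\mapsto\mathsf c(\psi,\theta h)$ is smooth and convex. Its first two
derivatives are $\omega(h)$ and $\kappa_\omega(h-\omega(h))$, where
$\omega=[\psi^{\theta h}]$.

For a non-tracial state, the infimum of two large projections need not be large.
We therefore work with positive majorants, which can be added. The next lemma is
the usual duality for noncommutative maximal functions (compare \cite{Ju}). A
finite family $(\omega_j)$ of positive normal functionals is called
\emph{admissible} if $\sum_j\omega_j\le\phi$. Its \emph{mass} is
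$m=\sum_j\omega_j(1)$.

\begin{lemma}\label{duality}
For self-adjoint $y_1,\dots,y_N\in\M$,
\[ \inf\{\phi(a):a\in\M_+,\ a\ge y_j\text{ for all }j\}
=\sup\Big\{\sum_j\omega_j(y_j):(\omega_j)\text{ admissible}\Big\}. \]
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. The left side is a sublinear function of $(y_j)$.
By the Hahn--Banach theorem it dominates a linear form $\sum_j\omega_j(y_j)$ which
agrees with it at the given point. Testing on negative tuples gives
$\omega_j\ge0$. Testing on $(a,\dots,a)$ with $a\ge0$ gives $\sum\omega_j\le\phi$.
In particular each $\omega_j$ is normal.
\end{proof}

\begin{lemma}\label{BC}
Let $a_j\in\M_+$ with $\sum_j\phi(a_j)<\infty$, and let $\eps,\delta>0$. There is
a projection $f$ such that $\phi(1-f)<\eps$ and $\|fa_jf\|\le\delta$ for all large
$j$.
\end{lemma}

\begin{proof}
Choose $j_0$ with $\sum_{j\ge j_0}\phi(a_j)<\eps\delta/4$. Let $y$ be the strong
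limit of the decreasing sequence $(1+\frac2\delta\sum_{j=j_0}^Ja_j)^{-1}$. Then
$\phi(1-y)<\eps/2$. For $j\ge j_0$ we have $y\le(1+2a_j/\delta)^{-1}$, and hence
$y^{1/2}a_jy^{1/2}\le\delta/2$. Take $f=1_{[1/2,1]}(y)$ and note that
$1-f\le2(1-y)$.
\end{proof}

Junge and Musat \cite{JM} pass from the growth of the norms $\|xD^{1/p}\|_p$ to
large deviation bounds by means of a Chebyshev inequality of Defant and Junge. We
need a form of that inequality which loses no constant factor. For $2<p<\infty$
and a finite family $z=(z_j)$ in $\M$, put
\[ N_p(z)=\sup\ m^{\frac1p-\frac12}\Big(\sum_j\omega_j(z_j^*z_j)\Big)^{1/2}, \]
the supremum being over admissible families of mass $m>0$. This is a seminorm, and
$N_p(z)\le\max_j\|z_j\|$.

\begin{lemma}\label{cheb}
\begin{enumerate}
\item[(i)] If all $z_j$ belong to a finite set $W$, then
$N_p(z)^p\le\sum_{w\in W}\|wD^{1/p}\|_p^p$.
\item[(ii)] If $K>0$ and $N_p(z)\le K$, there is $a\in\M_+$ with
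$\phi(a)\le2e^{-p/2}$ and $z_j^*z_j\le eK^2(1+a)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\le\omega\le\phi$, then $\omega=D^{1/2}bD^{1/2}$ with $0\le b\le1$. H\"older's
inequality and \eqref{kosaki} give
\[ \omega(w^*w)=\tr\big(D^{\frac12-\frac1p}bD^{\frac12-\frac1p}|wD^{\frac1p}|^2\big)
\le\omega(1)^{1-\frac2p}\|wD^{\frac1p}\|_p^2 . \]
Group the $\omega_j$ according to the value of $z_j$ and apply H\"older's
inequality for sums. This proves (i).

For (ii), let $y_j=z_j^*z_j/(eK^2)-1$. Then
$\sum\omega_j(y_j)\le e^{-1}m^{1-2/p}-m$. This is negative unless
$m\le e^{-p/2}$, and in that case it is at most $e^{-p/2}$. Apply
Lemma \ref{duality}.
\end{proof}

\section{Entropy estimates}

We begin with a Bennett inequality for the Kubo--Mori norm. For matrices it can
also be deduced from Stahl's theorem \cite{Sta}. Let $g(b)=(e^b-1-b)/b^2$, so that
$g$ is increasing and $g(0)=1/2$.

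\begin{lemma}\label{bennett}
If $\psi$ is a faithful normal state, $h=h^*$ and $\|h\|\le b$, then
\[ \psi^h(1)\le1+\psi(h)+g(b)\kappa_\psi(h). \]
\end{lemma}

\begin{proof}
Put $k(u)=\|\psi^{u/2}h\psi^{(1-u)/2}\|_2^2$, so that
$\kappa_\psi(h)=\int_0^1k(u)\,du$. Consider the term of order $n\ge2$ in
\eqref{dyson}. With indices modulo $n$, let $w_i=t_i+t_{i+1}$ and $u_i=t_i/w_i$.
Then $w_i\le1$ and $\sum w_i=2$. By H\"older's inequality, \eqref{kosaki} and the
inequality of the means,
\begin{align*}
|\tr(\psi^{t_1}h\cdots\psi^{t_n}h)|
&\le\prod_i\|\psi^{t_i/2}h\psi^{t_{i+1}/2}\|_{2/w_i}\\
&\le\prod_ib^{1-w_i}k(u_i)^{w_i/2}\le b^{n-2}\sum_i\frac{w_i}2k(u_i).
\end{align*}
Each $u_i$ is uniform on $[0,1]$ and independent of $w_i$. So the expectation of
the right side is $b^{n-2}\kappa_\psi(h)$. Summing over $n$ gives the claim.
\end{proof}

Let $(\M_k)_{k\ge0}$ be a filtration with $\phi$-preserving normal conditional
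expectations $\E_k$. Let $d_k=d_k^*\in\M_k$ with $\E_{k-1}(d_k)=0$. Let
$0\le v_k\in\M_{k-1}$ be such that
\begin{equation}\label{variance}
\kappa_\psi(d_k)\le\psi(v_k)\quad
\text{for all faithful normal states $\psi=\psi\circ\E_{k-1}$ on $\M_k$.}
\end{equation}
One can always take $v_k=\E_{k-1}(d_k^2)$. For copies of a bounded $x$ in a tensor
product one can take the scalar $\kappa_\psi(x)$. We write
$S_n=\sum_{k\le n}d_k$ and $V_n=\sum_{k\le n}v_k$. Tracial predecessors of the
next inequality are in \cite{Tr,JZ,PRS}.

\begin{theorem}\label{freedman}
Suppose that $\|d_k\|\le b$ for $k\le N$, and let $\theta,L>0$. There is
$a\in\M_+$ with $\phi(a)\le2e^{-L}$ such that
\[ \theta S_n-\theta^2g(\theta b)V_n\le L+a,\qquad 1\le n\le N. \]
\end{theorem}

\begin{proof}
Denote the left side by $Z_n$, and put $Z_0=0$. We claim that every admissible
family of mass $m$ satisfies
\begin{equation}\label{ville}
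\sum_{n=1}^N\omega_n(Z_n)\le m-m\log m .
\end{equation}
Since $\sup_m(m-m\log m-Lm)=e^{-L}$, the theorem then follows from
Lemma \ref{duality}.

Multiplying the family by $1-\eps$ and adding $\eps\phi$ to $\omega_N$, we may
assume that $\omega_N$ is faithful. Put $A_k=\sum_{n\ge k}\omega_n$, with
$A_{N+1}=0$, and write $H_k(A)=H(A|_{\M_k}\|\phi|_{\M_k})$. In the algebra $\M_k$,
apply \eqref{variational} and Lemma \ref{bennett} to $h=\theta d_k$ and the state
$\psi=A_k\circ\E_{k-1}/A_k(1)$. Together with \eqref{variance} and
Fact \ref{entropy}(ii), this gives
\[ A_k(Z_k-Z_{k-1})\le H_k(A_k)-H_{k-1}(A_k). \]
Summing over $k$, we obtain
\[ \sum_n\omega_n(Z_n)\le\sum_{k=1}^N\big(H_k(A_k)-H_k(A_{k+1})\big)-H_0(A_1). \]
By \eqref{increment} the $k$-th term is at most $\omega_k(1)$. Also
$H_0(A_1)\ge m\log m$. This proves \eqref{ville}.
\end{proof}

Operator inequalities for $S_n$ control only $fS_nf$. To control $S_nf$ we need a
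sharp bound for $\|S_nD^{1/p}\|_p$. Let $\alpha$ be a $\phi$-preserving
automorphism of $\M$, let $x=x^*\in\M$, and from now on let
$S_n=\sum_{k=1}^n\alpha^k(x)$. Consider the following two conditions.
\begin{enumerate}
\item[(A)] There is a function $P(\theta)=\frac12\chi\theta^2+o(\theta^2)$ such
that
\[ |\mathsf c(\phi,\theta S_n)-nP(\theta)|\le C,\qquad n\ge1,\ |\theta|\le1. \]
\item[(B)] There is a continuous function $\gamma$, with $\gamma(0)=0$ and
$\gamma(t)\le C(1+|t|)$, such that
\[ \|(\sigma_t(S_n)-S_n)D^{1/p}\|_p\le\gamma(t)\sqrt{np}+Cp,
\qquad t\in\mathbb R,\ 2\le p\le\log n . \]
\end{enumerate}

\begin{prop}\label{moments}
Assume {\rm(A)} and {\rm(B)}, and let $\lambda>\chi^{1/2}$. There is $p_0$ such
that
\[ \|S_nD^{1/p}\|_p\le\lambda\sqrt{np/e},\qquad p_0\le p\le\log n . \]
\end{prop}

\begin{proof}
We first estimate the self-adjoint element $X=D^{1/2p}S_nD^{1/2p}$. Fix
$\chi<\chi'<\lambda^2$ and put $\theta=(p/\chi'n)^{1/2}$. If $p_0$ is large, then
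$\theta$ is small and $nP(\pm\theta)\le p/2$. Let $y\ge0$ with $\|y\|_{p'}=1$, and
write $D^{1/2p}yD^{1/2p}=m\omega$, where $\omega$ is a state and $m>0$. By
Fact \ref{entropy}(iv), $H(\omega\|\phi)\le p\log(1/m)$. Hence
\eqref{variational} and (A) give
\[ |\tr(Xy)|=m|\omega(S_n)|
\le\frac p\theta\,m\Big(\log\frac1m+\frac12+\frac Cp\Big)
\le\frac p\theta\,e^{-\frac12+\frac Cp}, \]
because $m(u-\log m)\le e^{u-1}$. This bounds the $L_p$-norms of the positive and
negative parts of $X$. Therefore
\begin{equation}\label{symmetric}
\|X\|_p\le(2e^C)^{1/p}\sqrt{\chi'np/e}.
\end{equation}

Now we move the density to the right. The $L_p$-valued function
$F(z)=D^{iz}S_nD^{1/p-iz}$ is bounded and continuous on the strip
$-1/p\le\operatorname{Im}z\le0$ and analytic inside (see \cite[Section 2]{JM}).
For real $t$,
\[ F(t)=\sigma_t(S_n)D^{1/p},\qquad\|F(t-i/2p)\|_p=\|X\|_p . \]
Let $G$ be the centered Gaussian density of variance $\eta^2$. Shifting the line
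of integration gives
\[ \Big\|\int G(t)F(t)\,dt\Big\|_p\le\|X\|_p\int|G(t-i/2p)|\,dt
=e^{1/(8p^2\eta^2)}\|X\|_p . \]
By (B) it follows that
\[ \|S_nD^{1/p}\|_p\le e^{1/(8p^2\eta^2)}\|X\|_p
+\sqrt{np}\int G(t)\gamma(t)\,dt+Cp . \]
The integral tends to $0$ with $\eta$. Choose first $\eta$ small and then $p_0$
large, and use \eqref{symmetric} and $p\le\log n$.
\end{proof}

\begin{cor}\label{upper}
Under {\rm(A)} and {\rm(B)} we have $\Lambda(S_n/\rho_n)\le\chi^{1/2}$.
\end{cor}

\begin{proof}
Fix $\lambda>\chi^{1/2}$, $q>1$ and an integer $r\ge1$. The blocks
\[ B=[n_0,n_0+2^j),\qquad n_0=i2^j,\quad2^r\le i<2^{r+1},\quad j\ge0, \]
cover all integers $n\ge2^r$. Take such a block with $j$ large, and put
$p=2q\log j$ and $T=\lfloor j/2\rfloor$. For $n\in B$, the binary expansion of
$n-n_0$ gives
\[ S_n=S_{n_0}+\sum_{t=1}^Tw_t(n)+R(n). \]
Here $\|R(n)\|\le2^{j-T}\|x\|\le2\sqrt{n_0}\|x\|$. Each $w_t(n)$ is $0$ or a
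translate of $S_{2^{j-t}}$, and $w_t$ takes at most $2^t$ values on $B$. The norm
$\|wD^{1/p}\|_p$ is invariant under $\alpha$, and $p_0\le p\le\log2^{j-T}$ for
large $j$. So Lemma \ref{cheb}(i) and Proposition \ref{moments} yield
\begin{align*}
N_p\big((S_n)_{n\in B}\big)
&\le\lambda\sqrt{p/e}\Big(\sqrt{n_0}+\sum_{t\ge1}2^{t/p}2^{(j-t)/2}\Big)
+2\sqrt{n_0}\|x\|\\
&\le\lambda'\sqrt{pn_0/e},
\end{align*}
where $\lambda'=\lambda(1+7\cdot2^{-r/2})$. By Lemma \ref{cheb}(ii) there is
$a_B\ge0$ with $\phi(a_B)\le2j^{-q}$ and
\[ S_n^2\le\lambda'^2\,2qn_0\log j\,(1+a_B),\qquad n\in B. \]
We have $\sum_B\phi(a_B)<\infty$, and $2n_0\log j\le(1+o(1))\rho_n^2$ on $B$. Thus
Lemma \ref{BC} gives $\Lambda(S_n/\rho_n)\le\lambda'\sqrt q$. Let $r\to\infty$,
$q\to1$ and $\lambda\to\chi^{1/2}$.
\end{proof}

The last two lemmas of this section serve the lower bound. The first is a variant
of the substate theorem \cite{JRS}. Its explicit formula will show that the
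approximating density is almost local.

\begin{lemma}\label{smoothing}
Let $h=h^*\in\M$, $\omega=[\phi^h]$ and $u_t=D^{it}\omega^{-it}$. For $s>0$ put
\[ L=\omega(h)-\mathsf c(\phi,h)+2s,\qquad
w=e^{L/2}\int_{\mathbb R}\frac{e^{itL}u_t}{2\cosh\pi t}\,dt,\qquad b=ww^*. \]
Then $0\le b\le e^L$ and
$\|D^{1/2}bD^{1/2}-\omega\|_1\le2\big(s^{-1}\Var_\omega(h)^{1/2}+e^{-s}\big)$.
\end{lemma}

\begin{proof}
The $u_t$ are unitaries of $\M$, so $\|w\|\le e^{L/2}/2$. They solve, in the
strong topology,
\begin{equation}\label{cocycle}
u_t'=i\,\sigma_t\big(\mathsf c(\phi,h)-h\big)u_t,\qquad u_0=1 .
\end{equation}
Let $K$ be the logarithm of the relative modular operator on $L_2(\M)$, so that
$e^{itK}\zeta=D^{it}\zeta\omega^{-it}$. For $\xi=\omega^{1/2}$ we have
\[ e^{itK}\xi=u_t\xi,\qquad e^{K/2}\xi=D^{1/2},\qquad e^{itK}D^{1/2}=D^{1/2}u_t . \]
In particular $K\xi=(\mathsf c(\phi,h)-h)\xi$. So the spectral distribution of
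$K+L$ in the vector $\xi$ has mean $2s$ and variance $\Var_\omega(h)$. Put
$\xi'=(1+e^{-K-L})^{-1}\xi$. Splitting the spectrum of $K+L$ at $s$ and using
Chebyshev's inequality, we get
\[ \|\xi-\xi'\|_2=\|(1+e^{K+L})^{-1}\xi\|_2\le s^{-1}\Var_\omega(h)^{1/2}+e^{-s}. \]
The identity
\[ \frac1{1+e^{-v}}=e^{v/2}\int_{\mathbb R}\frac{e^{itv}}{2\cosh\pi t}\,dt \]
shows that $\xi'=D^{1/2}w$. Finally,
$\|\xi'\xi'^*-\xi\xi^*\|_1\le2\|\xi-\xi'\|_2$.
\end{proof}

The second lemma is an elementary member of a well-known family of double
commutator bounds (see \cite{Ro}).

\begin{lemma}\label{commutator}
Let $S=S^*\in\M$ be such that $t\mapsto\sigma_t(S)$ has a norm derivative $\dot S$
at $0$. For $\omega=[\phi^{\theta S}]$,
\[ \Var_\omega(S)\le\frac{d^2}{d\theta^2}\mathsf c(\phi,\theta S)
+\frac14\|[S,\dot S]\| . \]
\end{lemma}

\begin{proof}
The perturbation commutes with $S$, so $\dot S$ is also the derivative of $S$
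along the modular group $\sigma^\omega$. Put $z=S-\omega(S)$, and define a
positive measure $\mu$ by $\int e^{itv}d\mu(v)=\omega(z\sigma_t^\omega(z))$. Its
mass is $\Var_\omega(S)$. The number $i\int v\,d\mu=\omega(z\dot S)$ is purely
imaginary, so it equals $\frac12\omega([S,\dot S])$. It remains to note that
\[ \kappa_\omega(z)=\int_0^1\!\!\int e^{sv}\,d\mu(v)\,ds
\ge\int\Big(1+\frac v2\Big)d\mu(v). \qedhere\]
\end{proof}

\section{Main results}

We treat two cases together. The \emph{product case} is the setting of
Theorem \ref{product} with $x$ bounded. There $\alpha$ is the shift,
$P(\theta)=\mathsf c(\psi,\theta x)$ and $\chi=\kappa_\psi(x)$. The \emph{Gibbs
case} is the setting of Theorem \ref{gibbs}. There $\phi$ is faithful on $\M$, and
$\sigma_t$ is the time evolution run backwards. We may assume that $\Phi$ and $x$
are supported in $[0,r]$.

We use the following known properties of spin chains. Items (i) and (ii) are due
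to Araki \cite{Ar1}. Item (iii) is the Gibbs condition and (iv) is the
Lieb--Robinson bound; see \cite[Section 6.2]{BR}.

\begin{fact}\label{chain}
In the Gibbs case the following hold.
\begin{enumerate}
\item[(i)] The function $P$ in \eqref{pressure} is real analytic.
\item[(ii)] If $y$ and $z$ are local elements supported in $(-\infty,k]$ and
$[k+m,\infty)$, then $|\phi(yz)-\phi(y)\phi(z)|\le Ce^{-cm}\|y\|\|z\|$.
\item[(iii)] Let $W_n$ be the sum of the terms $\alpha^k(\Phi)$ for which
$[k,k+r]$ meets both $[1,n+r]$ and its complement. Then $[\phi^{W_n}]$ is the
product of the state $e^{-\Phi_n}/\Tr e^{-\Phi_n}$ on $[1,n+r]$ and a state on the
complement.
\item[(iv)] For each $m$ there is a norm continuous family of self-adjoint
elements $x_m(t)$, supported in $[-m,r+m]$, with
$\|\sigma_t(x)-x_m(t)\|\le Ce^{C|t|-m}$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{check}
Conditions {\rm(A)} and {\rm(B)} hold in both cases.
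\end{lemma}

\begin{proof}
We use Bernstein's classical inequality in the form
\begin{equation}\label{bernstein}
\Big\|\sum_i\xi_i\Big\|_p\le C\Big(p\sum_i\mathbb E\xi_i^2\Big)^{1/2}
+Cp\max_i\|\xi_i\|_\infty ,
\end{equation}
valid for $p\ge2$ and independent centered random variables.

In the product case $\mathsf c(\phi,\theta S_n)=nP(\theta)$, which gives (A).
Condition (B) follows from \eqref{alt} and \eqref{bernstein}, with
$\gamma(t)=C\phi((\sigma_t(x)-x)^2)^{1/2}$.

Consider the Gibbs case. Let $z_n(\theta)$ be the logarithm in \eqref{pressure},
and let $|\theta|\le1$. Deleting $r$ consecutive terms from $\Phi_{n+m}$ and
$S_{n+m}$ splits the chain in two and changes $z_{n+m}$ by a bounded amount. Hence
$|z_{n+m}-z_n-z_m|\le C$, and so $|z_n-nP|\le C$. By Fact \ref{chain}(iii),
\[ z_n(\theta)=\mathsf c(\phi,W_n+\theta S_n)-\mathsf c(\phi,W_n). \]
By \eqref{variational} this differs from $\mathsf c(\phi,\theta S_n)$ by at most
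$2\|W_n\|\le C$. Also $\mathsf c(\phi,\theta S_n)\ge\theta\phi(S_n)=0$, so
$P\ge0=P(0)$ and $P'(0)=0$. This proves (A).

The derivative of $\sigma_t(x)$ at $0$ is $y=-i\sum_k[\alpha^k(\Phi),x]$, a
centered self-adjoint local element. Thus $\dot S_n=\sum_{k=1}^n\alpha^k(y)$. By
\eqref{alt},
\[ \|(\sigma_t(S_n)-S_n)D^{1/p}\|_p\le|t|\,\|\dot S_nD^{1/p}\|_p
\le|t|\,\phi(|\dot S_n|^p)^{1/p}. \]
So it suffices to show that $\phi(|\dot S_n|^p)^{1/p}$, or just
$\|\dot S_nD^{1/p}\|_p$, is at most $C\sqrt{np}$. We bound the latter norm. It
increases with $p$, so we may assume that $p$ is an even integer, $p\le\log n+2$,
and that $n$ is large.

Cut $[1,n]$ into consecutive intervals of length $m=\lceil n^{1/4}\rceil$, the
last one possibly shorter. By the triangle inequality in $L_p(\M)$, we may treat
the odd and the even intervals separately. Let $Y_1,Y_2,\dots$ be the sums of the
$\alpha^k(y)$ over the intervals of one parity. Their supports are at least $m/2$
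apart, $\|Y_i\|\le Cm$, and $\phi(Y_i^2)\le Cm$ by Fact \ref{chain}(ii). Expand
$\phi((\sum Y_i)^p)$ and factor each monomial using Fact \ref{chain}(ii). The
result differs from the corresponding moment for independent variables by at most
$p(Cn)^pe^{-cm}$, which is bounded for $p\le\log n+2$. Now \eqref{alt} and
\eqref{bernstein} give
$\|\sum Y_iD^{1/p}\|_p\le C(\sqrt{np}+pm)\le C\sqrt{np}$.
\end{proof}

For the lower bound we show that $\phi$ is close to an average of states, each of
which sees a large excursion on one block. The averaging step resembles the convex
split lemma of \cite{ADJ}.

\begin{prop}\label{lower}
In both cases, every projection $f\in\M$ satisfies
\[ \limsup_n\|S_nf\|/\rho_n\ge(\chi\,\phi(f))^{1/2}. \]
\end{prop}

\begin{proof}
We may assume $\chi>0$. Fix $0<\beta<\beta'<1$ and an integer $Q\ge4$. Let $J$ be
large and $L_0=\log J$. All limits below are taken as $J\to\infty$, uniformly in
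$J<j\le2J$. Put
\[ Y_j=S_{Q^j}-S_{2Q^{j-1}},\qquad n_j=(Q-2)Q^{j-1},\qquad
\theta_j=(2L_0/\chi n_j)^{1/2}. \]
Thus $Y_j$ is a translate of $S_{n_j}$.

\emph{Step 1: perturbed states.} By (A), the convex functions
$F_j(v)=\mathsf c(\phi,v\theta_jY_j)/L_0$ tend to $v^2$ uniformly on $[-2,2]$.
Hence $F_j'(v)\to2v$ uniformly on $[0,1]$. By the mean value theorem there is
$v_j\in[\beta,\beta']$ with $F_j''(v_j)\le3$. Let $h_j=v_j\theta_jY_j$ and
$\omega_j=[\phi^{h_j}]$. Then
\[ \omega_j(\theta_jY_j)=(2v_j+o(1))L_0,\qquad
\omega_j(h_j)-\mathsf c(\phi,h_j)=(v_j^2+o(1))L_0 . \]
Moreover $\Var_{\omega_j}(\theta_jY_j)\le CL_0$. In the product case this holds
because $\omega_j$ is a product state. In the Gibbs case it follows from
Lemma \ref{commutator}, since $\|[S_n,\dot S_n]\|\le Cn$ by locality.

Put $t_j=2\beta^2L_0/\theta_j=\beta^2(2\chi n_jL_0)^{1/2}$ and
$f_j=1_{[t_j,\infty)}(Y_j)$. Chebyshev's inequality gives $\omega_j(f_j)\to1$.
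Lemma \ref{smoothing} with $s=L_0^{3/4}$ gives elements $b_j$ such that
\begin{equation}\label{bj}
0\le b_j\le J^{\beta'},\qquad\|D^{1/2}b_jD^{1/2}-\omega_j\|_1\to0 .
\end{equation}
In particular $\phi(b_j)\to1$.

\emph{Step 2: covariances.} We claim that
\begin{equation}\label{cov}
\max_{i\ne j}|\phi(b_ib_j)-\phi(b_i)\phi(b_j)|\to0 .
\end{equation}
In the product case, $b_j$ lies in the tensor factors occupied by $Y_j$, and the
covariances vanish.

In the Gibbs case let $m=\lfloor Q^{j-1}/4\rfloor$. In \eqref{cocycle} with
$h=h_j$, replace each translate of $\sigma_t(x)$ by the same translate of
$x_m(t)$. The solution $\tilde u_t$ is unitary and is supported within distance
$m$ of $(2Q^{j-1},Q^j+r]$. Duhamel's formula gives
$\|u_t-\tilde u_t\|\le Cn_j|t|e^{C|t|-m}$. Use this for $|t|\le m/2C$, and the
bound $2$ for the other $t$. The element $\tilde b_j$ defined with $\tilde u_t$ in
place of $u_t$ then satisfies
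\[ \|\tilde b_j\|\le J,\qquad\|b_j-\tilde b_j\|\le CJn_je^{-cm}=o(1/J). \]
The $\tilde b_j$ are supported in intervals at mutual distance at least $cQ^J$. So
\eqref{cov} follows from Fact \ref{chain}(ii).

\emph{Step 3: averaging.} Let $b=J^{-1}\sum_jb_j$. By \eqref{bj} and \eqref{cov},
\[ \phi((b-1)^2)\le J^{-2}\sum_j\phi(b_j^2)+o(1)\le2J^{\beta'-1}+o(1). \]
Since $\|D^{1/2}(b-1)D^{1/2}\|_1\le\phi((b-1)^2)^{1/2}$, it follows that
$J^{-1}\sum_j\omega_j\to\phi$ in norm. Hence $\omega_j(f)\ge\phi(f)-o(1)$ for some
$j\in(J,2J]$. For this $j$,
\[ \|Y_jf\|^2\ge t_j^2\|f_jf\|^2\ge t_j^2\,\omega_j(f_jff_j)
\ge t_j^2(\phi(f)-o(1)). \]
Suppose that $\|S_nf\|\le\lambda\rho_n$ for all large $n$. Then
\[ \|Y_jf\|\le\lambda\big(1+\sqrt{2/Q}+o(1)\big)(2Q^jL_0)^{1/2}. \]
Comparing the two bounds gives
$\lambda(1+\sqrt{2/Q})\ge\beta^2\big((1-2/Q)\chi\,\phi(f)\big)^{1/2}$. Let
$Q\to\infty$ and $\beta\to1$.
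\end{proof}

\begin{proof}[Proof of Theorems \ref{product} and \ref{gibbs}]
Corollary \ref{upper}, Lemma \ref{check} and Proposition \ref{lower} prove
Theorem \ref{gibbs}, and Theorem \ref{product} for bounded $x$.

For unbounded $x$, write $x=x'+x''$, where $x'$ is the centered version of
$x1_{[-R,R]}(x)$. Write $S_n=S_n'+S_n''$ accordingly, and put
$\eta=\psi(x''^2)^{1/2}$. As $R\to\infty$ we have $\eta\to0$ and
$\kappa_\psi(x')\to\kappa_\psi(x)$. It therefore suffices to prove
\begin{equation}\label{approx}
\Lambda(S_n/\rho_n)\le\Lambda(S_n'/\rho_n)+\eta,\qquad
\Lambda(S_n'/\rho_n)\le\Lambda(S_n/\rho_n)+\eta .
\end{equation}

Let $\lambda>\Lambda(S_n'/\rho_n)$ and $0<\eps,\delta<1/4$. Choose a projection
$f'$ with $\phi(1-f')<\eps$ and $\limsup\|S_n'f'\|/\rho_n\le\lambda$. By
\eqref{HW} and Egorov's theorem, the abelian algebra generated by the copies of
$x$ contains a projection $f''$ with $\phi(1-f'')<\eps$ and
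$\limsup\|S_n''f''\|/\rho_n\le\eta$. Put $y=f''f'$. Since $f''$ commutes with
$S_n'$,
\[ \limsup_n\|S_ny\|/\rho_n\le\lambda+\eta,\qquad
\phi(yy^*)=\|f'f''D^{1/2}\|_2^2\ge1-4\sqrt\eps . \]
The projection $f=1_{[1-\delta,1]}(yy^*)$ satisfies
$\phi(1-f)\le4\sqrt\eps/\delta$. It has the form $yz$ with
$\|z\|\le(1-\delta)^{-1/2}$. Letting $\eps\to0$ and then $\delta\to0$ proves the
first inequality in \eqref{approx}. The second is proved in the same way, with the
roles of $S_n$ and $S_n'$ exchanged.
\end{proof}

We turn to martingales. The truncation in the next proof is that of de Acosta
\cite{dA}; see \cite{PRS} for independent noncommutative sequences.

\begin{proof}[Proof of Theorem \ref{ergodic}(i)]
Let $d_k=\alpha^k(d)$ and assume $s=\|d\|_2>0$. Fix $\eps,\delta>0$ and $q>1$. The
sequence $c_k=\delta(k/\ell(k))^{1/2}$ is increasing. Put
\[ y_k=d_k1_{[0,c_k]}(|d_k|),\qquad d_k'=y_k-\E_{k-1}(y_k),\qquad d_k''=d_k-d_k', \]
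and let $S_n'$ and $S_n''$ be the corresponding partial sums.

Since $\sum_{k\le K}\rho_k^{-1}\le Cc_K/\delta$, we have
\[ \sum_k\frac{\|d_k''\|_1}{\rho_k}
\le2\sum_k\frac{\tau(|d|1_{(c_k,\infty)}(|d|))}{\rho_k}\le\frac{Cs^2}\delta . \]
Hence $R_m=\sum_{k>m}|d_k''|/\rho_k$ tends to $0$ in $L_1$. Also
\[ \pm S_n''/\rho_n\le R_m+\rho_n^{-1}\sum_{k\le m}|d_k''| . \]
Fix $m$ large and intersect spectral projections of $R_m$ and of
$\sum_{k\le m}|d_k''|$. This gives a projection $f_1$ with $\tau(1-f_1)<\eps$ and
$\limsup\|f_1S_n''f_1\|/\rho_n\le\delta$.

Next, $V_n=\sum_{k\le n}\E_{k-1}(d_k'^2)\le\sum_{k\le n}\alpha^k(\E_{-1}(d^2))$.
By Yeadon's theorem \cite{Ye}, the ergodic averages of an element of $L_1$
converge bilaterally almost uniformly. As $\alpha$ is ergodic, the limit is the
trace of that element. So there is a projection $f_2$ with $\tau(1-f_2)<\eps$ and
$\limsup\|f_2V_nf_2\|/n\le s^2$.

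Finally put $N_j=\lfloor q^j\rfloor$, $L_j=q\ell(N_j)$ and
$\theta_j=s^{-1}(2L_j/N_j)^{1/2}$. For $k\le N_j$ we have
$\theta_j\|d_k'\|\le\beta$, where $\beta=2\sqrt{2q}\,\delta/s$. Apply
Theorem \ref{freedman} to $(d_k')$ and to $(-d_k')$, and add the two majorants. We
obtain $a_j\ge0$ with $\tau(a_j)\le4e^{-L_j}$ and
\[ \pm S_n'\le\theta_jg(\beta)V_n+(L_j+a_j)/\theta_j,\qquad n\le N_j . \]
Since $\sum e^{-L_j}<\infty$, Lemma \ref{BC} gives a projection $f_3$ with
$\tau(1-f_3)<\eps$ and $\|f_3a_jf_3\|\le1$ for large $j$.

Let $f=f_1\wedge f_2\wedge f_3$, so that $\tau(1-f)<3\eps$. For
$N_{j-1}<n\le N_j$,
\[ \|fS_n'f\|\le\big(g(\beta)+\tfrac12+o(1)\big)s\sqrt{2L_jN_j}
\le\big(g(\beta)+\tfrac12+o(1)\big)qs\,\rho_n . \]
Thus $\Lambda_b(S_n/\rho_n)\le(g(\beta)+\frac12)qs+\delta$. Let $\delta\to0$ and
$q\to1$.
\end{proof}

Hong and Ricard \cite{HR} showed that martingales in $L_p$, $1\le p<2$, need not
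converge almost uniformly. The following example separates the one-sided and the
bilateral notions even when all moments are finite.

\begin{proof}[Proof of Theorem \ref{ergodic}(ii)]
Let $T$ be an invertible ergodic measure preserving transformation of a nonatomic
standard probability space $(X,\mu)$. For $j\ge1$ put $m_j=\lceil e^{2j}\rceil$.
By Rokhlin's lemma there is a tower $A_j$ of height $2\cdot4^{m_j}$ and total
measure $e^{-j}$. It satisfies
\begin{equation}\label{rokhlin}
\mu(A_j\cap T^{-k}A_j)\ge e^{-j}/2,\qquad0\le k\le4^{m_j}.
\end{equation}
The function $h=\sum_jj1_{A_j}$ belongs to $L_p$ for all $p<\infty$.

Let $\M$ be the tracial free product of $\N=L_\infty(X)$ with the algebra of a
free family $(s_k)_{k\in\mathbb Z}$ of standard semicircular elements. Let $\M_k$
be generated by $\N$ and the $s_i$ with $i\le k$. Define $\alpha(y)=y\circ T$ for
$y\in\N$, and $\alpha(s_k)=s_{k+1}$. On the orthogonal complement of $L_2(\N)$ the
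powers of $\alpha$ tend weakly to $0$, as one checks on reduced words. Hence
$\alpha$ is ergodic. Put
\[ d=hs_0+s_0h,\qquad h_k=\alpha^k(h). \]
By freeness $\E_{-1}(d)=0$.

Fix $j$, and write $m=m_j$ and $z=1_{A_j}$. For $m\le i<2m$ let
$I_i=(2^i,2^{i+1}]$ and
\[ B_i=2^{-i/2}\sum_{k\in I_i}\alpha^k(d),\qquad
G_i=2^{-i/2}\sum_{k\in I_i}s_k,\qquad W_i=G_izB_i . \]
Then $\|G_i\|=2$ and $\|B_i\|_2=\|d\|_2$, so $\|W_i\|_2\le2\|d\|_2$. The
expectation $\E$ onto $\N$ satisfies $\E(s_lys_k)=\delta_{lk}\tau(y)$ for
$y\in L_2(\N)$. Therefore, by \eqref{rokhlin},
\[ \E(W_i)=2^{-i}\sum_{k\in I_i}\big(\tau(zh_k)+\tau(z)h_k\big)\ge\frac j2e^{-j}. \]
The elements $W_i-\E(W_i)$ involve disjoint sets of semicircular elements, so they
are orthogonal in $L_2$. For any projection $f$ we obtain
\[ \frac j2e^{-j}\tau(f)-\frac{2\|d\|_2}{\sqrt m}
\le\Big|\frac1m\sum_i\tau(W_if)\Big|
\le\max_i\|G_iz\|_1\|B_if\|\le2e^{-j}\max_i\|B_if\| . \]
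Hence $\max_i\|B_if\|\ge j\tau(f)/4-\|d\|_2$. If
$\limsup\|S_nf\|/\rho_n<\infty$, then for large $j$ we also have
$\max_i\|B_if\|\le C\ell(4^m)^{1/2}\le C\sqrt j$. This forces $\tau(f)=0$.
\end{proof}

Finally, we record the Kolmogorov bound for martingales with respect to an
arbitrary faithful normal state. We use the notation of Theorem \ref{freedman}.

\begin{cor}\label{kolmogorov}
Suppose that $t_n=\|V_n\|\to\infty$ and $\|d_n\|^2=o(t_n/\ell(t_n))$. Then
$\Lambda_b(S_n/\rho_{t_n})\le1$.
\end{cor}

\begin{proof}
Fix $q>1$. For large $j$ let $N_j$ be the largest $n$ with $t_n\le q^j$, and put
$L_j=q\log j$ and $\theta_j=(2L_jq^{-j})^{1/2}$. Then
$\theta_j\max_{k\le N_j}\|d_k\|\to0$. Theorem \ref{freedman} gives $a_j\ge0$ with
$\phi(a_j)\le4j^{-q}$ and
\[ \pm S_n\le(1+o(1))(2L_jq^j)^{1/2}+a_j/\theta_j,\qquad n\le N_j . \]
For $n>N_{j-1}$ the first term is at most $(q+o(1))\rho_{t_n}$, and
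$1/\theta_j=o(\rho_{t_n})$. Apply Lemma \ref{BC} and let $q\to1$.
\end{proof}

\noindent\textbf{Open problem.} Does Corollary \ref{kolmogorov}, with
$v_k=\E_{k-1}(d_k^2)$, hold with $\Lambda$ in place of $\Lambda_b$ for every
faithful normal state? For traces this is the main theorem of \cite{PRS}. Our
one-sided estimates use condition (B) and do not cover this generality.

\end{document}
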